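\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\an}[1]{\langle #1\rangle}
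\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Stability of steady states of infinite density]{Stability of steady states of infinite density for Hartree and Schr\"odinger equations: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish small data scattering around Gaussian steady states of the Hartree equation for random fields in dimension $d\geq3$, without assuming that their density is finite. For a bounded, radial, nonincreasing momentum distribution $g$ vanishing at infinity, the threshold is the convergence of $\int g(\xi)|\xi|^{-2}d\xi$. If this integral converges and the Penrose condition holds, all small perturbations in the scale invariant space $L^2_\omega\dot H^{d/2-1}_x$ scatter. If it diverges, the renormalised equation has no local solution for some arbitrarily small Schwartz perturbations. For $d=3$ and $g=\an\xi^{-\alpha}$ the range is exactly $\alpha>1$, against $\alpha>4$ in the theorem of Collot and de Suzzoni \cite{CdS} and $\alpha>3$ in later works. It includes the massive Gaussian free field. The proof uses a cancellation which is local in momentum and holds at every order of the Dyson series, and a Schatten bound for time-ordered products.
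\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long time behaviour of solutions to
\begin{equation}\label{hartree}
i\partial_tX=-\Delta X+(w*\E|X|^2)X,\qquad X(0)=X_0,\qquad x\in\R^d,\quad d\geq3.
\end{equation}
The unknown is a complex random field, and $\E$ is the expectation in the random variable $\omega$. Throughout, the interaction $w$ is a tempered distribution such that
\begin{equation}\label{hpw}
\hat w\ \text{ is real, even and bounded.}
\end{equation}
Even finite measures are allowed, and $w=c\delta$ gives a cubic Schr\"odinger equation. That equation is invariant under $X\mapsto\lambda X(\lambda^2t,\lambda x)$. We denote its critical regularity and the free flow by
$$
s=\tfrac d2-1,\qquad S(t)=e^{it\Delta}.
$$

\subsection{Steady states}

Given a complex white noise $dW$ on $\R^d$ and a function $f$, let
\begin{equation}\label{defY}
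Y(t,x)=\int_{\R^d}f(\xi)e^{ix\cdot\xi-it|\xi|^2}dW(\xi),\qquad Y_0=Y(0),\qquad g=|f|^2.
\end{equation}
The law of $Y$ does not change under space-time translations, and its density is $\E|Y|^2=\int g$. When this number is finite, subtracting it from $\E|X|^2$ in \eqref{hartree} only multiplies $X$ by a time dependent phase, and makes $Y$ a solution.

When $\int g=\infty$ the field $Y$ is a random distribution, and the subtraction is the usual Wick renormalisation. The main example is $g=(1+|\xi|^2)^{-1}$, the Rayleigh--Jeans spectrum, for which $Y_0$ is the massive Gaussian free field. To cover both situations, fix a smooth radial nonincreasing $\psi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\psi_\Lambda$ be the Fourier multiplier $\psi(\xi/\Lambda)$. The equation we study is
\begin{equation}\label{wick}
i\partial_tX=-\Delta X+(w*\rho)X,\qquad \rho=\lim_{\Lambda\to\infty}\big(\E|\psi_\Lambda X|^2-\E|\psi_\Lambda Y|^2\big).
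\end{equation}

We identify a random distribution $X$ with the operator $h\mapsto\E(hX)$ on $L^2_\omega$. All our fields are bounded operators from $L^2_\omega$ to $L^2_x$ or to $\dot H^s_x$. The space $L^2_\omega\dot H^s_x$ consists of the Hilbert--Schmidt operators into $\dot H^s_x$. For a real $V\in L^2_{\rm loc}\dot H^s_x\subset L^2_{\rm loc}L^d_x$, let $U_V(t)$ be the unitary propagator of $-\Delta+V(t)$ from time $0$, see \cite{Ya}. It is also bounded on $\dot H^s$ (Subsection \ref{sub:prop}).

\begin{definition}\label{def:sol}
A field $X$ is a \emph{solution} of \eqref{wick} on $[0,T)$ with datum $X_0$ if there is a real $\rho\in L^2_{\rm loc}([0,T),\dot H^s)$ such that $X(t)=U_{w*\rho}(t)X_0$ and
$$
\int_0^T\!\!\int_{\R^d}\phi\,\big(\E|\psi_\Lambda X|^2-\E|\psi_\Lambda Y|^2\big)\longrightarrow\int_0^T\!\!\int_{\R^d}\phi\,\rho\qquad\text{as }\Lambda\to\infty
$$
for every test function $\phi$. By this we mean a Schwartz function on $\R^{1+d}$ which vanishes for $t$ outside a compact subset of $(-\infty,T)$. The definition for negative times is symmetric.
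\end{definition}

\subsection{Density matrices and earlier results}

Equation \eqref{hartree} was introduced by de Suzzoni \cite{dS}. The covariance $\gamma=\E|X\rangle\langle X|=XX^*$ of a solution solves $i\partial_t\gamma=[-\Delta+w*\rho,\gamma]$, the Hartree equation for density matrices. The covariance $\gamma_f$ of $Y$ is the Fourier multiplier $(2\pi)^dg$. Scattering near $\gamma_f$ was first proved by Lewin and Sabin \cite{LS} for $d=2$, then by Chen, Hong and Pavlovi\'c \cite{CHP} for $d\ge3$, under restrictions on $w$.

For random fields, Collot and de Suzzoni treated $d\geq4$ in \cite{CdS0} and $d=2,3$ in \cite{CdS}. The main result of the latter paper, \cite[Theorem 1.1]{CdS}, is our starting point. It gives scattering for $d=3$, a finite measure $w$, and $X_0-Y_0$ small in $L^2_\omega H^{1/2}_x\cap L^{3/2}_xL^2_\omega$. There $f$ is bounded, positive, $C^1$, radial and strictly decreasing, with $\int\an\xi g<\infty$. There are also integrability conditions on $\hat g$ and two of its derivatives, and size conditions on $\hat w_-$ and $\hat w(0)_+$.

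Hadama \cite{H1,H2} then reached discontinuous profiles such as the Fermi sea. Borie, Hadama and Sabin \cite{BHS} proved scattering for $d\geq3$, bounded continuous $\hat w$, and $\an\nabla^s(\gamma(0)-\gamma_f)\an\nabla^s$ small in the Schatten class $\Sp^{2d/(d+1)}$. They assume the Penrose condition, $g\in L^1$, $\an\xi^{2(d-2)}g\in L^\infty$, and decay of $\hat g$. An exchange term is included in \cite{NY}.

The results \cite{CdS0,CdS,H1,H2,BHS} all require a finite density, and we know of no scattering theorem near a steady state of infinite density. Renormalised mean-field equations of parabolic and of wave type have been studied on the two dimensional torus \cite{SSZZ,LLO}, as large $N$ limits of the $O(N)$ linear sigma model. The three dimensional Gaussian free field arises in that limit in \cite{SZZ}.

\subsection{Main result}

Let $\osc_rg(\xi)$ be the oscillation of $g$ on the open ball $B(\xi,r)$. The letter $P$ stands for an affine hyperplane of $\R^d$ with its surface measure, and
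$$
\sigma=\sigma(\xi,k)=|\xi+k|^2-|\xi|^2 .
$$
We make three hypotheses on $g$:
\begin{gather}
\int_0^\infty r^{d-3}\sup_{|\xi|\geq r}g(\xi)\,dr<\infty,\tag{H1}\label{H1}\\
[g]:=\sup_{\xi\neq0}|\xi|^{d-2}|g(\xi)|+\sup_{r>0,\,P}\ \frac1r\int_{P\cap\{|\xi|\geq2r\}}\osc_rg<\infty,\tag{H2}\label{H2}\\
\int_{\R^d}\frac{|g(\xi)-g(\xi+k)|}{1+|\sigma|}d\xi\leq C\an k^C\quad\text{for some $C$ and all }k.\tag{H3}\label{H3}
\end{gather}
By Lemma \ref{lem:examples}, all three hold if $g$ is radial and nonincreasing with
\begin{equation}\label{defchi}
\chi_g:=\frac{d-2}2\int_{\R^d}\frac{g(\xi)}{|\xi|^2}d\xi<\infty .
\end{equation}
Such a $g$ need not be continuous or bounded. They also hold, with no symmetry, if $g$ is $C^1$ and
\begin{equation}\label{symbol}
|g(\xi)|+\an\xi|\nabla g(\xi)|\lesssim\an\xi^{-\alpha}\qquad\text{for some }\alpha>d-2 .
\end{equation}
Linear stability is expressed by the Penrose condition
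\begin{equation}\tag{P}\label{P}
\essinf_{k\in\R^d}\ \inf_{\im z>0}|1-\hat w(k)m(z,k)|>0,\qquad m(z,k)=\int_{\R^d}\frac{g(\xi)-g(\xi+k)}{z-\sigma}d\xi .
\end{equation}
Finally, with $\Delta_N$ the smooth Littlewood--Paley projections, let $\cZ$ be the scale invariant Besov space
$$
\cZ=\dot B^{-1/2}_{2d,2}(\R^d,L^2_\omega),\qquad\|Z\|_{\cZ}^2=\sum_{N\in2^\Z}N^{-1}\|\Delta_NZ\|^2_{L^{2d}_xL^2_\omega}.
$$
It contains $L^2_\omega\dot H^s_x$.

\begin{theorem}\label{th:main}
Let $d\geq3$ and assume \eqref{H1}--\eqref{H3} and \eqref{P}. There are $\varepsilon_0,C>0$ such that, whenever $\|Z_0\|_{L^2_\omega\dot H^s_x}\leq\varepsilon_0$, Equation \eqref{wick} has a global solution $X\in Y+C(\R,\cZ)$ with datum $Y_0+Z_0$, and
\begin{equation}\label{mainbound}
\|\rho\|_{L^2_t\dot H^s_x}+\sup_t\|X(t)-Y(t)\|_{\cZ}\leq C\|Z_0\|_{L^2_\omega\dot H^s_x}.
\end{equation}
Every solution with this datum is a restriction of $X$. There are $Z_\pm\in L^2_\omega\dot H^s_x$ and $\tilde Z_\pm\in\cZ$ with
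\begin{equation}\label{scattering}
X(t)=Y(t)+S(t)Z_\pm+S(t)\tilde Z_\pm+o_{L^2_\omega\dot H^s_x}(1)+o_{\cZ}(1)\qquad\text{as }t\to\pm\infty .
\end{equation}
Moreover $|\nabla|^sS(-t)(\gamma(t)-\gamma_f)S(t)|\nabla|^s$ converges in $\Sp^{2d}$ as $t\to\pm\infty$.
\end{theorem}

Call $g$ \emph{regular} if it is positive, radial and nonincreasing, and if either \eqref{symbol} holds, or $g\in L^1\cap L^\infty$ and $\int_0^\infty r|\hat g(r)|dr<\infty$. For regular $g$, Lemma \ref{lem:penrose} shows that \eqref{P} holds as soon as
\begin{equation}\label{criterion}
\chi_g\,\|\hat w_-\|_{L^\infty}<1,\qquad \hat w_-=\max(-\hat w,0).
\end{equation}
The next result shows that neither \eqref{defchi} nor \eqref{P} can be relaxed.

\begin{theorem}\label{th:sharp}
\emph{(i)} Let $d\ge3$ and $w\neq0$. Let $g$ be bounded, radial, nonincreasing and vanishing at infinity, with $\chi_g=\infty$. Then for all $\varepsilon,T>0$, Equation \eqref{wick} has no solution on $[0,T)$ with datum $Y_0+\varepsilon e^{-|x|^2}$.

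\emph{(ii)} Let $d=3$ and let $g$ be regular. Suppose that for all small $Z_0\in L^2_\omega\dot H^{1/2}_x$ the datum $Y_0+Z_0$ has a solution on $[0,\infty)$ with $\|\rho\|_{L^2_t\dot H^{1/2}_x}\leq C\|Z_0\|_{L^2_\omega\dot H^{1/2}_x}$. Then \eqref{P} holds.
\end{theorem}

For the Bessel profiles and the cubic equation this gives a complete answer.

\begin{corollary}\label{cor}
Let $d=3$, $g=\an\xi^{-\alpha}$ with $\alpha>0$, and $w=c\delta$ with $c\neq0$. The conclusion of Theorem \ref{th:main} holds if and only if
$$
\alpha>1\qquad\text{and}\qquad2\pi c\int_0^\infty\an r^{-\alpha}dr>-1 .
$$
For the Gaussian free field, $\alpha=2$, this reads $c>-\pi^{-2}$. When these conditions hold and $Z_0$ is small, $\rho$ is the limit in $L^2_t\dot H^{1/2}_x$, as $R\to\infty$, of the densities obtained with the same $Z_0$ around the finite density states $\psi_RY$.
\end{corollary}

\begin{remark}
Theorem \ref{th:main} applies to all $f$, $w$ and small $Z_0$ allowed in \cite[Theorem 1.1]{CdS}. Indeed those profiles are regular, and the assumption $\|\hat w_-\|_{L^\infty}\int_0^\infty r|\hat g|dr<2$ made there implies \eqref{criterion}, by \eqref{Phih} below. The norm $L^{3/2}_xL^2_\omega$ is no longer needed, and neither is $L^2_\omega L^2_x$. For $d=3$ and $g=\an\xi^{-\alpha}$, one needs $\alpha>4$ in \cite{CdS} and $\alpha>3$ in \cite{H1,BHS}. Since $\E|\Delta_NY|^2\sim N^{d-\alpha}$ for large $N$, our range $\alpha>d-2$ allows every regularity of $Y$ above the scale invariant one, which is $-1$. In dimension $4$ the Gaussian free field falls under Theorem \ref{th:sharp} (i).
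\end{remark}

\begin{remark}
For localised data and finite density, \cite{CdS,H1,H2,BHS} give further information which we do not reprove, such as $\rho\in L^2_{t,x}$ and convergence in $L^3_xL^2_\omega$ or in smaller Schatten classes. The papers \cite{H2,BHS} also use other classes of data, and do not ask for \eqref{H2}. We do not treat $d=2$. Uniqueness and nonexistence refer to Definition \ref{def:sol}.
\end{remark}

\subsection{Set-up, strategy of the proof, relation to earlier methods}

\subsubsection{Set-up}
For an operator $\Gamma$ which is bounded on $L^2$, or from $\dot H^{-s}$ to $\dot H^s$, let
$$
\rho_\Lambda[\Gamma](x)=\an{\check\psi_\Lambda(\cdot-x),\Gamma\check\psi_\Lambda(\cdot-x)}
$$
be the diagonal of $\psi_\Lambda\Gamma\psi_\Lambda$. It is bounded by $C_\Lambda\|\Gamma\|$, and $\E|\psi_\Lambda X|^2=\rho_\Lambda[XX^*]$. The initial covariance is
$$
X_0X_0^*=\gamma_f+Q,\qquad Q=Z_0Y_0^*+Y_0Z_0^*+Z_0Z_0^*.
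$$
Put $\tilde V(t)=S(-t)V(t)S(t)$. The Dyson series is $\cW(t):=S(-t)U_V(t)=\sum_{n\geq0}\cW_n(t)$, with $\cW_0=1$ and
\begin{equation}\label{dyson}
\cW_n(t)=(-i)^n\int_{t>t_1>\dots>t_n>0}\tilde V(t_1)\cdots\tilde V(t_n)\,dt_1\cdots dt_n.
\end{equation}
Let $\rho^n_\Lambda[\Gamma](V_1,\dots,V_n)$ be the symmetric $n$-linear map on real potentials whose diagonal is
$$
\rho^n_\Lambda[\Gamma](V,\dots,V)(t)=\sum_{j=0}^n\rho_\Lambda\big[S(t)\cW_j(t)\Gamma\cW_{n-j}(t)^*S(-t)\big].
$$
For $X=U_VX_0$ we then have
\begin{equation}\label{expansion}
\E|\psi_\Lambda X|^2-\E|\psi_\Lambda Y|^2=\rho^1_\Lambda[\gamma_f](V)+\sum_{n\geq2}\rho^n_\Lambda[\gamma_f](V,\dots,V)+\sum_{n\geq0}\rho^n_\Lambda[Q](V,\dots,V).
\end{equation}
We shall see that the first term has a limit $LV$, and that the two sums together have a limit $\cG(V)$. Equation \eqref{wick} becomes
\begin{equation}\label{fixed}
\rho-L(w*\rho)=\cG(w*\rho).
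\end{equation}

\subsubsection{Strategy of the proof}
\emph{A scale invariant space.} The threshold \eqref{defchi} is scale invariant, so we estimate $\rho$ in $L^2_t\dot H^s_x$ alone. The norm $L^2_{t,x}$, which controls low frequencies in \cite{CdS,H2,BHS}, is not available.

\emph{Cancellation, locally in momentum.} By unitarity, a constant profile does not respond to any potential. Potentials of frequency at most $r$ move momenta by $O(r)$. On each cube of size $r$ we may therefore replace $g$ by its oscillation. A space-time frequency of the potential resonates with a hyperplane of momenta, and summing the oscillations along that hyperplane produces $[g]$ instead of $\int g$.

\emph{Time ordering.} The two potentials of highest frequency obey Hilbert--Schmidt bounds from $L^2_t$, an exponent at which the Christ--Kiselev lemma fails. Every nonlinear term contains a third factor, which we place in $\Sp^{2d}$. This moves the first two to $\Sp^p$ with $p>2$, where their square functions gain on fine partitions of time. Lemma \ref{lem:chain} turns that gain into a bound for time-ordered products of any length.

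\emph{Origin of the tools.} The fixed point on the density, the Dyson expansion and the inversion of the linear response come from \cite{LS}. Our cancellation extends to all orders the quadratic one of \cite{LS,CdS}. Lemma \ref{lem:HS} is the computation behind the Hilbert--Schmidt estimates of \cite{CHP} and the gain of half a derivative in \cite{CdS}. Multilinearisation of the Dyson series is used in \cite{H2}, and other Schatten versions of the Christ--Kiselev lemma appear in \cite{H2,BHS}. The proof of Lemma \ref{lem:chain} combines the decomposition of \cite{CK} with the idea of Lyons' extension theorem \cite{Ly}. The proof of \eqref{criterion} is Penrose's argument \cite{Pe}; for finite density compare \cite{LS,BHS}.

\subsection{Organization}
Section \ref{sec:not} fixes notations. Section \ref{sec:proof} deduces Theorem \ref{th:main} from four estimates, which are established in Sections \ref{sec:lin}, \ref{sec:response} and \ref{sec:data}. Theorem \ref{th:sharp} and Corollary \ref{cor} are proved in Section \ref{sec:sharp}, and Lemma \ref{lem:chain} in Appendix \ref{sec:app}.

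\section{Notations}\label{sec:not}

\begin{notation}[Fourier variables]
We use $\hat u(k)=\int e^{-ix\cdot k}u(x)dx$, and identify a Fourier multiplier with its symbol. The kernel of an operator $\Gamma$ in Fourier variables is $\Gamma(\xi',\xi)$. Multiplication by $V$ has kernel $(2\pi)^{-d}\hat V(\xi'-\xi)$, and the diagonal of $\Gamma$ has Fourier transform $\int\Gamma(\xi+k,\xi)d\xi$. For $N\in2^\Z$ we set $P_N=\one_{N\leq|\xi|<2N}$. We write $\dd(M,N)=\min(M/N,N/M)$.
\end{notation}

\begin{notation}[Potentials and fields]
We set $\Theta=L^2(\R_+,\dot H^s)$. Its elements are real and are extended by zero to $t<0$. For $V\in\Theta$ we put $\varpi_V(t)=\|V(t)\|^2_{\dot H^s}$. We call $V$ \emph{elementary} if $\hat V(t,k)$ is bounded with bounded support; such potentials are dense in $\Theta$. A map is \emph{causal} if, for each $T$, its output on $t<T$ depends only on its input on $t<T$. For a field $X$, with $\|\cdot\|$ the operator norm, let
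$$
\|X\|_\cB^2=\sum_NN^{2s}\|P_NX\|^2 .
$$
This dominates the norm of $X:L^2_\omega\to\dot H^s$. Since $\|P_NY_0\|^2\leq(2\pi)^d\sup_{|\xi|\geq N}g$, \eqref{H1} gives $\|Y_0\|_\cB<\infty$.
\end{notation}

\begin{notation}[Weights]
The class $\cA$ consists of the positive symbols $a$ on $\R^d\setminus\{0\}$ such that $a(\xi)\leq\dd(|\xi|,|\xi'|)^{-s-1/4}a(\xi')$ for all $\xi,\xi'$. It is stable under $a\mapsto a^{-1}$, and it is contained in $L^2_{\rm loc}(\R^d)$.
\end{notation}

\begin{notation}[Paths and chains]
We denote by $\|\cdot\|_p$ the norm of $\Sp^p$, and by $\|\cdot\|_\infty$ the operator norm. For a finite family of operators $F=(F_B)_B$ with given weights $c_B>0$, products are taken componentwise and
\begin{equation}\label{family}
\|F\|_p^p=\sum_Bc_B\|F_B\|_p^p,\qquad\|F\|_\infty=\max_B\|F_B\|_\infty .
\end{equation}
H\"older's inequality holds for these norms. A \emph{path} is a bounded, strongly measurable, compactly supported function $F(t)$ whose values are operators on $L^2$, or such families. We write $F(I)=\int_IF$, and likewise $\varpi(I)=\int_I\varpi$ for $0\leq\varpi\in L^1(\R)$. Let $2\le p\le\infty$ and $0\leq\epsilon\leq\frac12$. The path is \emph{of type $(p,\epsilon)$ with control $\varpi$} if, for every finite collection of disjoint intervals $I_j$,
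\begin{equation}\label{type}
\Big\|\Big(\sum_jF(I_j)^*F(I_j)\Big)^{1/2}\Big\|_p\leq\Big(\max_j\varpi(I_j)\Big)^\epsilon\Big(\sum_j\varpi(I_j)\Big)^{\frac12-\epsilon},
\end{equation}
and if the same holds for $F^*$. The left side is the norm of the column operator $(F(I_j))_j$. The property persists if $\epsilon$ is decreased, or if $F$ is multiplied on either side by a fixed contraction. A \emph{chain} with factors $F_1,\dots,F_n$ is an integral
$$
\cC=\int_{\R^n}\prod_{l=1}^{n-1}\one_{\pm_l(t_l-t_{l+1})>0}\ F_1(t_1)\cdots F_n(t_n)\,dt_1\cdots dt_n,
$$
with any choice of the signs $\pm_l$.
\end{notation}

\section{Proof of the main Theorem \ref{th:main}}\label{sec:proof}

The following proposition gathers what we need. Its first two items are proved in Section \ref{sec:lin}, the third in Section \ref{sec:response} and the last in Section \ref{sec:data}.

\begin{proposition}\label{pr:list}
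Assume \eqref{H1}--\eqref{H3}. There is $C=C(d)$ such that the following holds for all potentials in $\Theta$.
\begin{description}
\item[Propagator] For $a\in\cA$, $n\geq1$ and $0\le t'\leq t$,
\begin{equation}\label{bd:prop}
\|a(\cW_n(t)-\cW_n(t'))a^{-1}\|_{2d}\leq C^n\|\one_{[t',t]}V\|_\Theta\|V\|_\Theta^{n-1},
\end{equation}
and similarly with $n$ different potentials in \eqref{dyson}.
\item[Linear invertibility] $\rho^1_\Lambda[\gamma_f](V)$ converges against test functions to a distribution $LV$. If \eqref{P} holds, there is a bounded causal operator $\cR$ on $\Theta$ such that, for $\rho,F\in\Theta$ and $T\leq\infty$, one has $\rho-L(w*\rho)=F$ on $t<T$ if and only if $\rho=\cR F$ on $t<T$.
\item[Nonlinear response] For $n\geq2$, $\rho^n_\Lambda[\gamma_f](V_1,\dots,V_n)$ converges weakly in $\Theta$ as $\Lambda\to\infty$, and its norm is at most $C^n[g]\prod_l\|V_l\|_\Theta$.
\item[Initial datum] For $n\geq0$, $\rho^n_\Lambda[Q](V_1,\dots,V_n)$ converges weakly in $\Theta$, and its norm is at most $C^{n+1}\varepsilon(\|Y_0\|_\cB+\varepsilon)\prod_l\|V_l\|_\Theta$, where $\varepsilon=\|Z_0\|_{L^2_\omega\dot H^s_x}$.
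\end{description}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
The symmetry $X(t)\mapsto\overline{X(-t)}$ replaces $g(\xi)$ by $g(-\xi)$ and $m(z,k)$ by $m(z,-k)$. It preserves the hypotheses, so we only consider $t\geq0$.

\textbf{Step 1} \emph{Global existence.} For small $V\in\Theta$, \eqref{bd:prop} with $a=|\xi|^s$ shows that the Dyson series converges in operator norm on $\dot H^s$, uniformly in time. Hence \eqref{expansion} holds in $L^\infty_{t,x}$. By Proposition \ref{pr:list} its right side converges against test functions to $LV+\cG(V)$, where $\cG$ is causal. For $\varepsilon\leq1$ and small $V,V'$,
\begin{equation}\label{bd:G}
\|\cG(0)\|_\Theta\lesssim\varepsilon,\qquad\|\cG(V)-\cG(V')\|_\Theta\lesssim(\varepsilon+\|V\|_\Theta+\|V'\|_\Theta)\|V-V'\|_\Theta .
\end{equation}
Choose $\eta$ small, and then $\varepsilon_0$ small. The map $\rho\mapsto\cR\cG(w*\rho)$ is a contraction of the ball of radius $\eta$ in $\Theta$. Its fixed point satisfies $\|\rho\|_\Theta\leq C\varepsilon\leq\eta/2$ and solves \eqref{fixed}. Thus $X=U_{w*\rho}X_0$ is a solution.

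\textbf{Step 2} \emph{Uniqueness.} Let $\rho'$ be the density of a solution on $[0,T)$. Suppose $T'<T$ and $\|\one_{[0,T']}\rho'\|_\Theta\leq\eta$. By causality, $\one_{[0,T']}\rho'$ and $\one_{[0,T']}\rho$ are both fixed points of the contraction $\one_{[0,T']}\cR\cG(w*\cdot)$. They are therefore equal, and of norm at most $\eta/2$. By continuity in $T'$, $\rho'=\rho$ on $[0,T)$.

\textbf{Step 3} \emph{Scattering.} By \eqref{bd:prop}, for each $a\in\cA$ the function $a(\cW(t)-1)a^{-1}$ is continuous and $O(\varepsilon)$ in $\Sp^{2d}$. It has a limit $a(\cW_+-1)a^{-1}$ in that space. We decompose
$$
X(t)=Y(t)+S(t)\cW(t)Z_0+S(t)(\cW(t)-1)Y_0 .
$$
The choice $a=|\xi|^s$ gives $\cW(t)Z_0\to Z_+:=\cW_+Z_0$ in $L^2_\omega\dot H^s_x$.

For the last term let $\|F\|_*^2=\sum_MM^{2s}\|P_MF\|_{2d}^2$. The group $S(t)$ is isometric and strongly continuous for this norm. Interpolating between $\|\Delta_MF\|_{L^2_xL^2_\omega}\lesssim\|F\|_2$ and $\|\Delta_MF\|_{L^\infty_xL^2_\omega}\lesssim M^{d/2}\|F\|_\infty$ gives $\|\Delta_MF\|_{L^{2d}_xL^2_\omega}\lesssim M^{s+1/2}\|F\|_{2d}$. Consequently
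$$
\|F\|_\cZ\lesssim\|F\|_*\lesssim\|F\|_{L^2_\omega\dot H^s_x}.
$$
If $\|aAa^{-1}\|_{2d}\leq K$ for $a=|\xi|^{\pm(s+1/4)}$, then $\|P_MAP_N\|_{2d}\lesssim K\dd(M,N)^{s+1/4}$. Schur's test then gives $\|AY_0\|_*\lesssim K\|Y_0\|_\cB$. We apply this to $A=\cW(t)-\cW(t')$ and to $A=\cW(t)-\cW_+$. This yields the continuity of $X-Y$, the bound \eqref{mainbound}, and \eqref{scattering} with $\tilde Z_+=(\cW_+-1)Y_0$. Finally,
$$
S(-t)(\gamma(t)-\gamma_f)S(t)=(\cW(t)-1)\gamma(0)\cW(t)^*+\gamma(0)(\cW(t)-1)^*+Q .
$$
Here $|\nabla|^s\gamma(0)|\nabla|^s$ is bounded and $|\nabla|^sQ|\nabla|^s\in\Sp^2$, which proves the last assertion.
\end{proof}

\section{Linear analysis}\label{sec:lin}

\subsection{Evolution in a given potential}\label{sub:prop}

All our multilinear bounds go through the next lemma, which is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:chain}
Let $0<\epsilon\leq\frac12$ and $\frac1p=\sum_{l=1}^n\frac1{p_l}\leq1$. Let $F_l$ be of type $(p_l,\epsilon)$ with control $\varpi_l$; for one index, type $(p_l,0)$ is allowed. Then every chain with factors $F_1,\dots,F_n$ satisfies
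$$
\|\cC\|_p\leq C^n\prod_{l=1}^n\varpi_l(\R)^{1/2},
$$
where $C$ depends only on $\epsilon$.
\end{lemma}

We check its hypotheses with two bounds on $A_V=\int\tilde V(t)dt$. The first is the Strichartz inequality of Frank, Lewin, Lieb and Seiringer \cite[Theorem 2]{FLLS}, with exponents $(2,d)$:
\begin{equation}\label{FLLS}
\|A_V\|_{2d}\lesssim\|V\|_{L^2_tL^d_x}.
\end{equation}

\begin{lemma}\label{lem:HS}
For elementary $V$ and measurable $\Psi\geq0$,
$$
\iint\Psi(\xi',\xi)|A_V(\xi',\xi)|^2d\xi' d\xi\lesssim\int\|\hat V(\cdot,k)\|^2_{L^2_t}\,\frac1{|k|}\Big(\sup_P\int_P\Psi(\xi+k,\xi)\Big)dk .
$$
\end{lemma}

\begin{proof}
We have $A_V(\xi+k,\xi)=(2\pi)^{-d}\int e^{it\sigma}\hat V(t,k)dt$. For fixed $k$, the function $\sigma$ is affine in $\xi$ with gradient $2k$. Integrate first over its level sets, and then use Plancherel's theorem in $\sigma$.
\end{proof}

\begin{lemma}\label{lem:type}
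There are $\epsilon_1,C>0$, depending only on $d$, such that for elementary $V$ and $a\in\cA$ the path $a\tilde Va^{-1}$ is of type $(2d,\epsilon_1)$, hence also $(\infty,\epsilon_1)$, with control $C\varpi_V$.
\end{lemma}

\begin{proof}
The operators $a\tilde V(t)a^{-1}$ are bounded uniformly in $t$: their kernels are square integrable on bounded sets, and Schur's test applies at large frequencies. Taking adjoints exchanges $a$ and $a^{-1}$, so it suffices to prove \eqref{type}. Put
$$
\Sigma=\sum_j\varpi_V(I_j),\qquad\eta=\max_j\varpi_V(I_j)/\Sigma,\qquad A_j=\int_{I_j}\tilde V .
$$

\textbf{Step 1} \emph{The case $a=1$.} Define $K_j:L^2_x\to L^2(I_j\times\R^d)$ by $K_ju=|V|^{1/2}S(t)u$, and let $K=(K_j)_j$. Since $K_j^*K_j=A_{|V|\one_{I_j}}$ and $\dot H^s\subset L^d$, \eqref{FLLS} gives $\|K_j\|_{4d}\lesssim\varpi_V(I_j)^{1/4}$. In the same way $\|K\|_{4d}\lesssim\Sigma^{1/4}$. The column $(A_j)_j$ equals $\operatorname{diag}(K_j^*)\operatorname{sgn}(V)K$, so
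\begin{equation}\label{column}
\|(A_j)_j\|_{2d}\lesssim\Big(\sum_j\varpi_V(I_j)^d\Big)^{\frac1{4d}}\Sigma^{\frac14}\leq\eta^{\frac16}\Sigma^{\frac12}.
\end{equation}

\textbf{Step 2} \emph{General weights.} Up to a multiplier bounded above and below, $a$ is constant on each dyadic annulus. For $\ell\in\Z$ let $D_\ell A=\sum_NP_{2^\ell N}AP_N$. This is the mean over $\vartheta\in[0,2\pi]$ of $e^{-i\ell\vartheta}u_\vartheta Au_\vartheta^*$, where $u_\vartheta=\sum_{q\in\Z}e^{iq\vartheta}P_{2^q}$ is unitary. Hence $(D_\ell A_j)_j$ also satisfies \eqref{column}.

If $|\ell|\geq2$, the kernel of $D_\ell A_j$ is supported where $\min(|\xi|,|\xi+k|)\leq2^{2-|\ell|}|k|$. Since $d-1=2s+1$, Lemma \ref{lem:HS} gives $\|(D_\ell A_j)_j\|_2\lesssim2^{-|\ell|(s+1/2)}\Sigma^{1/2}$. Conjugating $D_\ell A_j$ by $a$ amounts to composing it on the right with a multiplier of size $O(2^{|\ell|(s+1/4)})$. Therefore
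$$
\|(aA_ja^{-1})_j\|_{2d}\lesssim\Sigma^{\frac12}\sum_\ell2^{|\ell|(s+\frac14)}\min\big(\eta^{\frac16},2^{-|\ell|(s+\frac12)}\big)\lesssim\eta^{\epsilon_1}\Sigma^{\frac12},\qquad\epsilon_1=\frac1{24(d-1)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the item Propagator]
For elementary potentials, $a(\cW_n(t)-\cW_n(t'))a^{-1}$ is $(-i)^n$ times a chain whose first factor is restricted to $[t',t]$. Apply Lemmas \ref{lem:chain} and \ref{lem:type} with $p_1=2d$ and all other $p_l=\infty$. The general case follows by density.
\end{proof}

Cutting time into intervals on which $V$ is small shows that $U_V(t)$ is bounded on $\dot H^s$ for all real $V\in L^2_{\rm loc}\dot H^s$. We also see that, for fixed $\Lambda$, $\rho^n_\Lambda[\Gamma](V_1,\dots,V_n)\in L^\infty_{t,x}$ depends continuously on $\Gamma$ and on $V_l\in\Theta$. To estimate it by duality, we may thus assume that the $V_l$ are elementary, and pair it with $V_0=\one_{t\geq0}\phi$, where $\phi$ is real and $\hat\phi\in C^\infty_c(\R^{1+d})$. Note that $V_0$ is elementary too.

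For any $\Gamma'$ we have $\int V_0\,\rho_\Lambda[S(t)\Gamma'S(-t)]dx=\Tr(\psi_\Lambda\tilde V_0(t)\psi_\Lambda\Gamma')$. Moreover $\int\cW_{n-j}^*\psi_\Lambda\tilde V_0\psi_\Lambda\cW_j\,dt$ is a chain, up to a factor of modulus one. By cyclicity of the trace,
\begin{equation}\label{trace}
\iint V_0\ \rho^n_\Lambda[\Gamma](V_1,\dots,V_n)\,dxdt={\sum}^*\Tr(\Gamma\cC).
\end{equation}
Here $\sum^*$ is a fixed linear combination, with coefficients of total modulus $n+1$, of chains whose factors are $\psi_\Lambda\tilde V_0\psi_\Lambda,\tilde V_1,\dots,\tilde V_n$ in various orders. Unitarity gives $\sum_j\cW_j\cW_{n-j}^*=0$ for $n\geq1$. After polarisation this yields, for all elementary $V_0,\dots,V_n$,
\begin{equation}\label{cancel}
{\sum}^*\Tr\cC=0\qquad(n\geq1).
\end{equation}
For the same reason, \eqref{cancel} remains true if the factor $\psi_\Lambda\tilde V_0\psi_\Lambda$ is multiplied by a bounded Fourier multiplier.

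\subsection{Linear response of the equilibrium}\label{sub:response}

\begin{proof}[Proof of the item Linear invertibility]
Write $F^\sharp(z,k)=\int_0^\infty e^{izt}\hat F(t,k)dt$. The operator $\cW_1\gamma_f+\gamma_f\cW_1^*=-i\int_0^t[\tilde V,\gamma_f]$ has kernel $-i(g(\xi)-g(\xi+k))\int_0^te^{it'\sigma}\hat V(t',k)dt'$ at $(\xi+k,\xi)$. It follows that
\begin{equation}\label{mLambda}
\big(\rho^1_\Lambda[\gamma_f](V)\big)^\sharp=m_\Lambda V^\sharp,\qquad m_\Lambda(z,k)=\int\psi_\Lambda(\xi)\psi_\Lambda(\xi+k)\frac{g(\xi)-g(\xi+k)}{z-\sigma}d\xi .
\end{equation}
By \eqref{H3}, $m$ is holomorphic in $\im z>0$. On the line $\im z=1$ we have $|m_\Lambda|\lesssim\an z\an k^C$, and $m_\Lambda\to m$ pointwise. Plancherel's theorem with the weights $e^{\pm t}$ and dominated convergence give a limit against test functions. It satisfies $(LV)^\sharp=mV^\sharp$ on that line, and $L$ is causal as a limit of causal maps.

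Under \eqref{P}, the function $(1-\hat wm)^{-1}$ is bounded and holomorphic in $\im z>0$. By the Paley--Wiener theorem it is the symbol of an operator $\cR$ which is bounded and causal on $\Theta$ and on $e^t\Theta$. It preserves real functions, since $m(-\bar z,-k)=\overline{m(z,k)}$. Clearly $\cR F-L(w*\cR F)=F$.

It remains to see that $u\in\Theta$ vanishes for $t<T$ if and only if $u-L(w*u)$ does; we then take $u=\rho-\cR F$. One direction is the causality of $L$. For the other, we may apply $\psi_R$ to $u$ and convolve it in time with a smooth approximate identity supported in $t>0$. Then $u-L(w*u)\in e^t\Theta$, and its image under the causal operator $\cR$ is $u$.
\end{proof}

\subsection{Admissible profiles}

Let $g$ be radial, nonincreasing and vanishing at infinity. After a change on a null set,
\begin{equation}\label{layer}
g(\xi)=\int_0^\infty\one_{|\xi|<R}\,d\nu(R),\qquad\chi_g=\frac{|\mathbb S^{d-1}|}2\int_0^\infty R^{d-2}d\nu(R),
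\end{equation}
for a positive measure $\nu$. When $\chi_g<\infty$ we define, for $\kappa>0$,
$$
b(y)=|\mathbb S^{d-2}|\int_{R>|y|}(R^2-y^2)^{\frac{d-3}2}d\nu(R),\qquad q_\kappa(u)=\frac1{2\kappa u}\int_{u-\kappa/2}^{u+\kappa/2}yb(y)dy,
$$
and $q_0=b/2$. These functions are even, $b$ is nonincreasing in $|y|$, and $\int b=2\chi_g$.

\begin{lemma}\label{lem:examples}
\emph{(i)} Let $g$ be as in \eqref{layer} with $\chi_g<\infty$, and let $\kappa=|k|>0$. The measure $\sigma^{-1}(g(\xi)-g(\xi+k))d\xi$ is nonnegative, and its image under $u=\sigma/2\kappa$ has density $q_\kappa$. Moreover
\begin{equation}\label{bd:q}
\tfrac12b\big(|u|+\tfrac\kappa2\big)\leq q_\kappa(u)\leq\tfrac12b(0),\qquad\int q_\kappa\leq\chi_g,\qquad[g]\lesssim\chi_g,
\end{equation}
and \eqref{H1}--\eqref{H3} hold.

\emph{(ii)} Condition \eqref{symbol} implies \eqref{H1}--\eqref{H3}, with $[g]$ bounded by a multiple of the constant in \eqref{symbol}.
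\end{lemma}

\begin{proof}
(i) The sign is clear from monotonicity. The section of the ball of radius $R$ at height $y$ has a measure whose derivative in $y$ is $-|\mathbb S^{d-2}|y(R^2-y^2)^{(d-3)/2}\one_{|y|<R}$. The heights of $\xi$ and $\xi+k$ in the direction of $k$ are $u\mp\kappa/2$. This gives the density $q_\kappa$.

For $u>0$ the integral defining $q_\kappa$ can be restricted to $[|u-\kappa/2|,u+\kappa/2]$, on which $\int y\,dy=\kappa u$. So $2q_\kappa(u)$ is an average of $b$, and the pointwise bounds follow. For $\int q_\kappa\leq\frac12\int b$ it suffices, by superposition, to take $b=\one_{[-R,R]}$. With $x=\kappa/2R$, Fubini's theorem gives
$$
\int q_\kappa=\frac1\kappa\int_0^Ry\log\Big|\frac{y+\kappa/2}{y-\kappa/2}\Big|dy=R\Big(\frac12+\frac{1-x^2}{4x}\log\Big|\frac{1+x}{1-x}\Big|\Big)\leq R,
$$
because $\log\frac{1+x}{1-x}\leq\frac{2x}{1-x^2}$ for $0<x<1$. This implies \eqref{H3}, while \eqref{H1} is the same as \eqref{defchi}.

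By subadditivity, it remains to show $[\one_{|\xi|<R}]\lesssim R^{d-2}$. If $|\xi|\geq2r$ and the oscillation at $\xi$ is nonzero, then $||\xi|-R|\leq r\leq R$. The section of this shell at height $y$ has measure proportional to
$$
\big((R+r)^2-y^2\big)_+^{\frac{d-1}2}-\big((R-r)^2-y^2\big)_+^{\frac{d-1}2}\lesssim R^{d-2}r,
$$
where we used $d\geq3$.

(ii) Hypothesis \eqref{H1} is immediate. For $|\xi|\geq2r$ we have $\osc_rg(\xi)\lesssim r\an\xi^{-\alpha-1}$, and $\alpha+1>d-1$; this gives \eqref{H2}. With $y=\xi\cdot k/|k|$, the integrand in \eqref{H3} is $O(\an k^C\an\xi^{-\alpha-1}\an y^{-1})$. Finally $\int\an y^{d-3-\alpha}dy<\infty$.
\end{proof}

Let $g$ be as in (i), $\kappa=|k|$ and $\zeta=z/2\kappa$. Then $m(z,k)=M(\zeta,\kappa)$, where
\begin{equation}\label{defM}
M(\zeta,\kappa)=\int\frac{u^2q_\kappa(u)}{\zeta^2-u^2}du=\int_{-1/2}^{1/2}\Phi(\zeta+\kappa\tau)d\tau,\qquad\Phi(\zeta)=\frac12\int\frac{yb(y)}{\zeta-y}dy .
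\end{equation}

\begin{lemma}\label{lem:penrose}
Let $g$ be regular. Then $M$ extends continuously to $\{\im\zeta\geq0,\ \kappa\geq0\}$ and vanishes at infinity. Condition \eqref{criterion} implies \eqref{P}, and for $w=c\delta$ the two are equivalent.
\end{lemma}

\begin{proof}
By \eqref{defM} it suffices to prove the first assertion for $\Phi$. We have $b=2\pi g$ if $d=3$. If $d\geq4$, $b(y)$ is a constant times $\int_0^\infty g(\sqrt{y^2+r^2})r^{d-4}dr$. Under \eqref{symbol}, $yb(y)$ is thus Lipschitz, and it is $O(\an y^{d-2-\alpha})$ together with its derivative. Its Cauchy transform is then continuous up to the real axis and vanishes at infinity. Moreover $\sup|\Phi|$ is bounded by a multiple of the constant in \eqref{symbol}. In the other regular case, $-yb(y)$ is the derivative of the one dimensional marginal of $g$. Hence
\begin{equation}\label{Phih}
\Phi(\zeta)=-\frac12\int_0^\infty e^{i\zeta r}r\hat g(r)dr,\qquad\chi_g=-\Phi(0)\leq\frac12\int_0^\infty r|\hat g(r)|dr,
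\end{equation}
and the Riemann--Lebesgue lemma applies.

Let $\mathcal K$ be the union of $\{0\}$ and of the range of the extension; it is compact. If $\zeta$ lies on neither axis, \eqref{defM} shows that $\im M\neq0$. If $\zeta\neq0$ is real and $\kappa>0$, then $\im M=-\pi\zeta q_\kappa(\zeta)$. Since $b>0$, \eqref{bd:q} shows that this is nonzero, also in the limit $\kappa\to0$. On the imaginary axis $-\chi_g\leq M\leq0$. Hence $\mathcal K\cap\R\subset[-\chi_g,0]$, and equality holds as $M(0,0)=-\chi_g$. Both remaining assertions follow by compactness.
\end{proof}

\section{Study of the nonlinear response of the equilibrium}\label{sec:response}

In this section $g$ is any real, locally integrable Borel function, and $\|g\|_\infty=\sup|g|$. For elementary $V_0,\dots,V_n$, let $T_\Lambda[g]$ be the right side of \eqref{trace} with $\Gamma=(2\pi)^dg$. In Fourier variables it is an absolutely convergent integral. It runs over the times, over one momentum $\xi$, and over frequencies $k_l$ of the $V_l$ with $\sum_lk_l=0$.

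\begin{proposition}\label{pr:key}
Let $n\geq2$ and $\theta=\frac1{2d}$. There is $C=C(d)$ such that
$$
|T_\Lambda[g]|\leq C^nK\,\|V_0\|_{L^2_t\dot H^{\beta-s}_x}\prod_{l=1}^n\|V_l\|_\Theta
$$
in each of the following cases:
\begin{itemize}
\item[(a)] $\beta=0$ and $K=[g]$;
\item[(b)] $\beta=2s\theta$ and $K=[g]^{1-\theta}\|g\|_\infty^\theta$;
\item[(c)] $\beta=2s$ and $K=\|g\|_\infty$, provided $g$ is constant on $\{|\xi|\leq4\Lambda\}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1} \emph{The two highest frequencies.} Expand $V_l=\sum_{N_l}P_{N_l}V_l$ for $0\leq l\leq n$. Let $i$ be the first index at which $N_l$ is maximal. Let $j$ be the first index at which it is maximal among $l\neq i$. Put $\lambda=N_i$ and $\mu=N_j$. Since $\sum k_l=0$, only $\mu\leq\lambda<2n\mu$ contributes.

Fix $(i,j,\lambda,\mu)$ and sum over the other $N_l$. The result $T'$ is the form $T_\Lambda[g]$ evaluated at $V_i'=P_\lambda V_i$, $V_j'=P_\mu V_j$, and $V_l'=\one_{|k|<\mu}V_l$ or $\one_{|k|<2\mu}V_l$ for the other indices. We claim that
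\begin{equation}\label{claim}
|T'|\leq C^nK\,\|V_0'\|_{L^2_t\dot H^{\beta-s}_x}\prod_{l=1}^n\|V_l'\|_\Theta .
\end{equation}
There are $O(n^2\log n)$ choices of $(i,j,\lambda/\mu)$. For each, we sum \eqref{claim} over $\lambda$ by the Cauchy--Schwarz inequality in the factors $i$ and $j$. So \eqref{claim} implies the proposition.

\textbf{Step 2} \emph{Cancellation on cubes.} Let $r=2(n+1)\lambda$, so that $r/\mu\leq4n(n+1)$. Tile $\R^d$ by cubes $B$ of diameter $r$ and centre $\xi_B$, and let $B^*=B(\xi_B,2r)$. These balls have bounded overlap. Write the factor containing $V_0'$ as $\sum_B\one_B\psi_\Lambda\tilde V_0'\psi_\Lambda$. Only the finitely many cubes which meet $\{|\xi|\leq2\Lambda\}$ occur.

In the term indexed by $B$ all momenta lie in $B^*$, because $\sum|k_l|\leq r$. We may thus put $\one_{B^*}$ on both sides of every factor; call $\cC_B$ the resulting chain. By \eqref{cancel} we may also subtract any constant $g_B$ from $g$ in this term. Call $B$ \emph{far} if $|\xi_B|\geq10r$. Take $g_B=g(\xi_B)$ for far cubes, and $g_B=0$ for the $O(1)$ others. Set
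$$
a(\xi)=\min(1,|\xi|/r)^s\in\cA,\qquad c_B=\sup_{B^*\setminus\{0\}}a^2|g-g_B|,
$$
and discard the cubes with $c_B=0$. Then
\begin{equation}\label{bd:Tprime}
|T'|\lesssim(n+1)\max\ \sum_Bc_B\|a^{-1}\cC_Ba^{-1}\|_1,
\end{equation}
where the maximum is over the chains in $\sum^*$. Define
$$
c_*=\max_Bc_B,\qquad H=r^{1-d}\sup_P\sum_Bc_B\int_{P\cap B^*}a^{-2}.
$$

\textbf{Step 3} \emph{Estimate of the chains.} We use the norms \eqref{family} with the weights $c_B$. Suppose that the factor $i$ stands to the left of the factor $j$; the other case is identical. Omitting the cutoffs, $a^{-1}\cC_Ba^{-1}$ is a chain whose factors are, from left to right,
$$
\underbrace{a^{-1}\tilde V_l'a}_{\text{before }i},\qquad a^{-1}\tilde V_i',\qquad\underbrace{\tilde V_l'}_{\text{between }i\text{ and }j},\qquad\tilde V_j'a^{-1},\qquad\underbrace{a\tilde V_l'a^{-1}}_{\text{after }j}.
$$
With its cutoffs, each of these is a family indexed by $B$.

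Let $l\neq i,j$. By Lemma \ref{lem:type}, the family $l$ is of type $(\infty,\epsilon_1)$ with control $C\varpi_{V_l'}$. Bounded overlap and interpolation between $\Sp^2$ and $\Sp^\infty$ give $\sum_B\|F\one_{B^*}\|_{2d}^{2d}\lesssim\|F\|_{2d}^{2d}$ for any column operator $F$. So the same family is also of type $(2d,\epsilon_1)$ with control $Cc_*^{2\theta}\varpi_{V_l'}$.

We turn to the factor $i$, whose potential is supported in $|k|\geq\mu$. Apply Lemma \ref{lem:HS} with $\Psi(\xi',\xi)=\sum_Bc_B\one_{B^*}(\xi')a(\xi')^{-2}$, and use $|k|^{-1}\leq\mu^{1-d}|k|^{2s}$. This shows that the family $i$ is of type $(2,0)$ with control $C(r/\mu)^{d-1}H\varpi_{V_i'}$. Next let $\Pi=\one_{|\xi|\geq\mu/2}$. Then $(1-\Pi)\tilde V_i'(1-\Pi)=0$, and so
$$
a^{-1}\tilde V_i'=(\Pi a^{-1})\tilde V_i'+(1-\Pi)(a^{-1}\tilde V_i'a)(a^{-1}\Pi),\qquad\|\Pi a^{-1}\|_\infty\leq(2r/\mu)^s.
$$
By Lemma \ref{lem:type} the family is of type $(\infty,\epsilon_1)$ with control $C(r/\mu)^{2s}\varpi_{V_i'}$. Define $p$ by $2/p=1-\theta$. Since $\|F\|_p\leq\|F\|_2^{1-\theta}\|F\|_\infty^\theta$, the family is of type $(p,\theta\epsilon_1)$ with control $Cn^CH^{1-\theta}\varpi_{V_i'}$. Taking adjoints, the same holds for the factor $j$.

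As $n\geq2$, there is a third index. We give it the exponent $2d$, and give $\infty$ to all remaining ones. We have $\frac2p+\frac1{2d}=1$, so Lemma \ref{lem:chain} and \eqref{bd:Tprime} yield
$$
|T'|\leq C^nH^{1-\theta}c_*^\theta\prod_{l=0}^n\|V_l'\|_\Theta .
$$
For $\beta\leq2s$ we have $\|V_0'\|_\Theta\leq r^{2s-\beta}\|V_0'\|_{L^2_t\dot H^{\beta-s}_x}$. Thus \eqref{claim} follows from
\begin{equation}\label{bd:Hc}
H^{1-\theta}c_*^\theta\lesssim Kr^{\beta-2s}.
\end{equation}

\textbf{Step 4} \emph{Proof of \eqref{bd:Hc}.} From $|g(\xi)|\leq[g]|\xi|^{-2s}$ we get $c_*\leq2r^{-2s}[g]$. Also $c_*\leq2\|g\|_\infty$. Since $2s<d-1$, we have $\int_{P\cap B^*}a^{-2}\lesssim r^{d-1}$. The cubes which are not far therefore contribute $O(c_*)$ to $H$. If $B$ is far and $\xi\in B^*$, then $|\xi|\geq8r$, $a(\xi)=1$ and $c_B\leq\osc_{4r}g(\xi)$. By bounded overlap,
$$
\sum_{B\text{ far}}c_B\int_{P\cap B^*}a^{-2}\lesssim\int_{P\cap\{|\xi|\geq8r\}}\osc_{4r}g\leq4r[g].
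$$
Hence $H\lesssim r^{-2s}[g]$, which proves \eqref{bd:Hc} in cases (a) and (b).

In case (c), \eqref{cancel} allows us to assume from the start that $g=0$ on $\{|\xi|\leq4\Lambda\}$. All the balls $B^*$ lie in $\{|\xi|\leq2\Lambda+3r\}$, so every $c_B$ vanishes unless $3r>2\Lambda$. In that case there are $O(1)$ cubes, and $H\lesssim c_*\lesssim\|g\|_\infty$.
\end{proof}

\begin{proof}[Proof of the item Nonlinear response]
The bound follows from \eqref{trace} and case (a). As it is uniform in $\Lambda$, it suffices to show that $T_\Lambda[g]$ converges for elementary potentials. Let $g_\eta=\min(g,\eta)$, so that $[g_\eta]\leq[g]$. By case (b), $T_\Lambda[g_\eta]=O(\eta^\theta)$ uniformly in $\Lambda$. The function $g-g_\eta$ has bounded support, so $T_\Lambda[g-g_\eta]$ is constant for large $\Lambda$. Thus $T_\Lambda[g]$ is Cauchy as $\Lambda\to\infty$.
\end{proof}

\section{Remaining terms}\label{sec:data}

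\begin{proof}[Proof of the item Initial datum]
Let $Q_{M,N}=P_MQP_N$, $z_N=N^s\|P_NZ_0\|_2$ and $y_N=N^s\|P_NY_0\|_\infty$. Both sequences are square summable. Hence the square partial sums of $\sum Q_{M,N}$ converge to $Q$ as operators from $\dot H^{-s}$ to $\dot H^s$. Moreover
\begin{equation}\label{bd:QMN}
(MN)^s\|Q_{M,N}\|_2\leq z_My_N+y_Mz_N+z_Mz_N .
\end{equation}

We use the weights $a_N(\xi)=|\xi|^s\dd(|\xi|,N)^{-1/4}\in\cA$. Consider the part of a hyperplane where $|\xi|\sim M'$ and $|\xi+k|\sim N'$. It has measure $O(\min(M',N')^{2s+1})$, and it is empty unless $|k|\lesssim\max(M',N')$. Since $2s-1\geq0$,
$$
|k|^{2s-1}\int_P\frac1{a_N(\xi+k)^2a_M(\xi)^2}\lesssim\sum_{M',N'}\dd(M',N')\,\dd(N',N)^{\frac12}\,\dd(M',M)^{\frac12}\lesssim\dd(M,N)^{\frac14}.
$$
By Lemma \ref{lem:HS}, the path $a_N^{-1}\psi_\Lambda\tilde V_0\psi_\Lambda a_M^{-1}$ is of type $(2,0)$ with control $C\dd(M,N)^{1/4}\|V_0(t)\|^2_{\dot H^{-s}}$.

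Let $\cC$ be a chain in \eqref{trace}. Then $a_N^{-1}\cC a_M^{-1}$ is a chain containing this path, with factors $a_N^{-1}\tilde V_la_N$ on its left and $a_M\tilde V_la_M^{-1}$ on its right. Those are of type $(\infty,\epsilon_1)$ by Lemma \ref{lem:type}. Lemma \ref{lem:chain} gives
\begin{align*}
|\Tr(Q_{M,N}\cC)|&\leq\|a_MQ_{M,N}a_N\|_2\,\|a_N^{-1}\cC a_M^{-1}\|_2\\
&\leq C^{n+1}\dd(M,N)^{\frac18}(MN)^s\|Q_{M,N}\|_2\,\|V_0\|_{L^2_t\dot H^{-s}_x}\prod_{l=1}^n\|V_l\|_\Theta .
\end{align*}
Summing over $M,N$ with \eqref{bd:QMN} and Schur's test gives the bound. For elementary potentials each term is constant for large $\Lambda$, so the sum converges as $\Lambda\to\infty$ by dominated convergence. The uniform bound extends this to all potentials.
\end{proof}

This completes the proofs of Proposition \ref{pr:list} and of Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:sharp} and of Corollary \ref{cor}}\label{sec:sharp}

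\begin{proof}[Proof of Theorem \ref{th:sharp} (i)]
Suppose that a solution exists, and let $Z_0=\varepsilon e^{-|x|^2}$. After decreasing $T$, the potential $V=\one_{[0,T]}w*\rho$ is small in $\Theta$. All covariances are bounded on $L^2$, so \eqref{expansion} holds by \eqref{bd:prop} with $a=1$. We show that $V=0$.

The measure $\nu$ in \eqref{layer} is finite. The function $D(\Lambda)=\int_{R\leq4\Lambda}R^{d-2}d\nu$ tends to infinity and is $O(\Lambda^{d-2})$. Hence there is a sequence $\Lambda\to\infty$ along which $D(\Lambda)\leq8^dD(\Lambda/8)$, and we restrict $\Lambda$ to it. Split $g=g_1+g_2$ according to whether $R\leq4\Lambda$ or $R>4\Lambda$ in \eqref{layer}. Then $[g_1]\lesssim\chi_{g_1}\lesssim D(\Lambda)$, and $g_2$ is constant on $\{|\xi|\leq4\Lambda\}$. Fix a real $\phi$ with $\hat\phi\in C^\infty_c((0,T)\times(\R^d\setminus\{0\}))$, and pair \eqref{expansion} with it.

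\textbf{Step 1} \emph{The terms other than the linear one.} The left side stays bounded, by Definition \ref{def:sol}. Since $Z_0$ is deterministic and $Y_0$ is centred, $Q=Z_0Z_0^*$. The last sum is thus $|\psi_\Lambda U_VZ_0|^2$, which is bounded in $L^\infty_tL^1_x$. Apply Proposition \ref{pr:key} (b) to $g_1$ and (c) to $g_2$. The sum over $n\geq2$ then contributes $O(D(\Lambda)^{1-\theta}+1)$. Therefore
\begin{equation}\label{smallo}
\iint\phi\,\rho^1_\Lambda[\gamma_f](V)=o(D(\Lambda)).
\end{equation}

\textbf{Step 2} \emph{The linear term.} Let $\im z=1$ and $0<\kappa=|k|\leq\Lambda/2$. The function $g_2$ does not contribute to \eqref{mLambda}, and
$$
m_\Lambda(z,k)=-\int d\pi+z\int\frac{d\pi}{z-\sigma},\qquad d\pi=\psi_\Lambda(\xi)\psi_\Lambda(\xi+k)\frac{g_1(\xi)-g_1(\xi+k)}\sigma d\xi\geq0 .
$$
By \eqref{bd:q}, $\int d\pi\lesssim D(\Lambda)$. A ball of radius $R\in[\kappa,\Lambda/2]$ is not affected by the cutoffs. By the lower bound in \eqref{bd:q}, it contributes at least $cR^{d-2}$ to the mass of $\pi$. So $\int d\pi\gtrsim D(\Lambda/8)-D(\kappa)$.

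By the upper bound in \eqref{bd:q}, the image of $\pi$ under $\sigma$ has density at most
$$
C\kappa^{-1}\int_{R\leq4\Lambda}R^{d-3}d\nu=\kappa^{-1}o(D(\Lambda)).
$$
The Cauchy--Schwarz inequality then gives $\int|z-\sigma|^{-1}d\pi=\kappa^{-1/2}o(D(\Lambda))$, uniformly in $z$. Along a subsequence, $D(\Lambda)^{-1}\int d\pi$ converges weak-$*$ in $L^\infty_k$ to a function $h(k)\geq c>0$. By Plancherel's theorem, \eqref{smallo} becomes $\iint\overline{\hat\phi}\,h\,\hat V\,dkdt=0$. As $\phi$ is arbitrary, $V=0$.

\textbf{Step 3} \emph{Conclusion.} Now $X=Y+S(t)Z_0$ on $(0,T)$, so that $\rho=|S(t)Z_0|^2$. This is a Gaussian, whose Fourier transform has no zero. Then $w*\rho=0$ forces $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp} (ii)]
Suppose that \eqref{P} fails, and let $0<\eta<\frac12$. Using a countable dense set of values of $\zeta$, and evenness in $k$, we find $\zeta$ with $\im\zeta>0$ and a compact set $E\subset\{k_1>0\}$ of positive measure such that
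$$
|1-\hat w(k)m(z,k)|<\eta\qquad\text{for }k\in E,\quad z=2|k|\zeta .
$$
Since $M$ vanishes at infinity, $|\zeta|+|k|\leq A$ on $E$, with $A$ independent of $\eta$. The constants below do not depend on $\eta$ either.

Let $Q_1$ be the self-adjoint operator with kernel $Q_1(\xi+k,\xi)=\one_{|\xi+k/2|\leq2A}(\bar z-\sigma)^{-1}$ for $k\in E$, and zero for $k\notin E\cup(-E)$. Then
$$
\|Q_1\|_2^2=2\int_EJ(k)dk,\qquad J(k)=\int_{|\xi+k/2|\leq2A}\frac{d\xi}{|z-\sigma|^2}\gtrsim\frac1{|k|\im z}.
$$
Put $Z_1=\frac12Q_1\gamma_f^{-1}Y_0$. As $g$ is bounded below on $\{|\xi|\leq3A\}$, we have $\|Z_1\|_{L^2_\omega\dot H^{1/2}_x}\lesssim\|Q_1\|_2$. Also $Z_1Y_0^*+Y_0Z_1^*=Q_1$.

Let $\rho_\varepsilon$ be the density given by the assumption for $Z_0=\varepsilon Z_1$, and let $\rho_1$ be a weak limit point of $\rho_\varepsilon/\varepsilon$ as $\varepsilon\to0$. Then $\|\rho_1\|_\Theta\lesssim\|Q_1\|_2$. Equation \eqref{fixed} and the bounds \eqref{bd:G} do not use \eqref{P}. They show that $\rho_1-L(w*\rho_1)$ is, for $t>0$, the diagonal of $S(t)Q_1S(-t)$. Taking Laplace transforms and continuing analytically, we get $(1-\hat wm)\rho_1^\sharp(z,k)=iJ(k)$ for almost every $k\in E$, at $z=2|k|\zeta$. Finally $\|\hat\rho_1(\cdot,k)\|^2_{L^2_t}\geq2\im z\,|\rho_1^\sharp(z,k)|^2$, whence
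$$
\|\rho_1\|_\Theta^2\gtrsim\eta^{-2}\int_E|k|\im z\ J(k)^2dk\gtrsim\eta^{-2}\|Q_1\|_2^2 .
$$
This is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\chi_g=2\pi\int_0^\infty\an r^{-\alpha}dr$, which equals $\pi^2$ for $\alpha=2$. If $\alpha\leq1$, Theorem \ref{th:sharp} (i) applies. If $\alpha>1$, the profile is regular, and \eqref{P} is equivalent to $c\chi_g>-1$ by Lemma \ref{lem:penrose}. Theorems \ref{th:main} and \ref{th:sharp} (ii) give the equivalence.

For the last assertion let $g_R=\psi_R^2g$, and fix $1<\alpha'<\alpha$. The function $g-g_R$ satisfies \eqref{symbol} with exponent $\alpha'$ and a constant which tends to $0$. Hence $[g-g_R]\to0$. Since $\Phi$ is linear in $g$, the bound on $\sup|\Phi|$ in the proof of Lemma \ref{lem:penrose} shows that the functions $m$ converge uniformly. So \eqref{P} holds for large $R$, and the operators $\cR$ converge in norm. Moreover $\|Y_0-\psi_RY_0\|_\cB\to0$. The form $T_\Lambda$ is linear in $g$, and $Q$ is affine in $Y_0$. By Proposition \ref{pr:key} (a) and Section \ref{sec:data}, the contractions of Section \ref{sec:proof} converge uniformly on a fixed ball. Their fixed points therefore converge.
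\end{proof}

\appendix

\section{Time-ordered products}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Let $I_0$ be a bounded interval containing all supports. We compress each factor by finite rank projections increasing to the identity. This preserves \eqref{type}, the chains converge strongly, and the norms are lower semicontinuous. So we may assume that the $F_l$ are bounded matrix valued functions. We may also add a small constant to each $\varpi_l$ on $I_0$, and let it tend to zero at the end.

For an interval $I\subset I_0$, let $\cC(I)$ be the chain with all times restricted to $I$. With $K=\max(7,(1-2^{-\epsilon})^{-1})$, define
$$
M_1=1,\qquad M_n=K\sum_{q\geq2}\ \sum_{\substack{n_1+\dots+n_q=n\\ n_1,\dots,n_q\ge1}}M_{n_1}\cdots M_{n_q}\quad(n\geq2).
$$
The series $y=\sum M_nx^n$ is the formal solution of $y=x+Ky^2/(1-y)$. It converges near $0$ by the implicit function theorem, so $M_n\leq C^n$. We prove by induction on $n$ that
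\begin{equation}\label{induction}
\|\cC(I)\|_p\leq M_n\prod_l\varpi_l(I)^{1/2}.
\end{equation}
For $n=1$ this is contained in \eqref{type}.

\textbf{Step 1} \emph{Two factors.} Bisect $I$ repeatedly into intervals of equal mass for the density $\varpi_1/\varpi_1(I)+\varpi_2/\varpi_2(I)$. An interval $I'$ of generation $\ell\geq1$ has $\varpi_l(I')\leq2^{1-\ell}\varpi_l(I)$. Up to a null set, the triangle of integration is the disjoint union over $\ell\ge1$ of the rectangles $I'_j\times I''_j$. Here $I_j',I_j''$ are the two halves, suitably ordered, of the $j$-th interval of generation $\ell-1$. Writing a sum of products as a row times a column, we get for each $\ell$
\begin{align*}
\Big\|\sum_jF_1(I_j')F_2(I_j'')\Big\|_p&\leq\Big\|\Big(\sum_jF_1(I_j')F_1(I_j')^*\Big)^{\frac12}\Big\|_{p_1}\Big\|\Big(\sum_jF_2(I_j'')^*F_2(I_j'')\Big)^{\frac12}\Big\|_{p_2}\\
&\leq2^{(1-\ell)\epsilon}\varpi_1(I)^{\frac12}\varpi_2(I)^{\frac12},
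\end{align*}
since at least one factor has the gain $\epsilon$. Summing over $\ell$ gives \eqref{induction} for $n=2$.

\textbf{Step 2} \emph{Three factors or more.} Let $M^*$ be the supremum over $I$ of $\|\cC(I)\|_p/\prod\varpi_l(I)^{1/2}$. It is finite, since this ratio is $O(|I|^{n/2})$ after our reductions. Given $I$, split it into consecutive intervals $I_-,I_+$ such that
$$
\sum_{l=1}^3\frac{\varpi_l(I_-)}{\varpi_l(I)}=\sum_{l=1}^3\frac{\varpi_l(I_+)}{\varpi_l(I)}=\frac32 .
$$
By the arithmetic-geometric mean inequality, $\prod_{l=1}^n\varpi_l(I_\pm)^{1/2}\leq2^{-3/2}\prod_{l=1}^n\varpi_l(I)^{1/2}$.

Expand $\cC(I)$ according to whether each $t_l$ lies in $I_-$ or in $I_+$. The two constant assignments give $\cC(I_-)$ and $\cC(I_+)$. Any other assignment cuts $1,\dots,n$ into $q\geq2$ maximal runs, of lengths $n_1,\dots,n_q$, and each list of lengths occurs twice. The ordering constraint between two neighbouring runs is either always true or always false. The corresponding term is thus zero, or it is the product of the $q$ shorter chains. By H\"older's inequality and the induction hypothesis,
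$$
M^*\leq2^{-1/2}M^*+2\sum_{q\geq2}\ \sum_{n_1+\dots+n_q=n}M_{n_1}\cdots M_{n_q}.
$$
Since $2/(1-2^{-1/2})\leq7\leq K$, we get $M^*\leq M_n$.
\end{proof}

\end{document}
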